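# Thermodynamic instabilities in one dimension: exact finite-size scaling and the shift of the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unbinding transition of a harmonic chain in a Morse-like potential is commonly studied through finite Gauss-Hermite transfer matrices, whose scaling properties have been known only numerically. I derive these properties for every coupling strength and for smooth potentials with a repulsive core, a well and a tail $O(y^{-p})$, $p>2$. The scaling functions are obtained in closed form. The temperature of minimal gap approaches $T_c$ with shift exponent $\min(2,p-1)$, rather than $1/\nu_\perp=1$. For the Morse and Lennard-Jones potentials, the shift amplitude times the specific heat jump is the universal number $9\pi^4/64$. For the Morse potential, a rank-one correction of the $N\times N$ matrix reduces the error in $T_c$ from order $1/N$ to $O(e^{-c\sqrt N})$.

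---

Landau's argument [1] excludes phase coexistence in one dimension only if a domain wall costs a finite energy. It gives no information about the chain

$$\mathcal H=\sum_n\Big[\frac{p_n^2}{2}+\frac{(y_n-y_{n-1})^2}{2R}+V(y_n)\Big]\tag{1}$$

when $V$ has a repulsive core, a well and a flat top, because a wall between the well and the top has infinite energy [2]. Such chains model wetting [3] and DNA denaturation [4]. I set $V(\infty)=0$ and $y=\rho x$, with $\rho=(2RT)^{1/2}$. Apart from the harmonic background, the thermodynamics is then governed by the transfer integral (TI) kernel

$$m(x)^{1/2}g(x-x')\,m(x')^{1/2},\qquad m(x)=e^{-V(\rho x)/T},\quad g(x)=\pi^{-1/2}e^{-x^2}.\tag{2}$$

This operator is not compact, so the theorems that forbid a transition do not apply [5].

Theodorakopoulos [6] approximated (2) by the matrices

$$D_{ij}=\big[W_im(x_i)\,W_jm(x_j)\big]^{1/2}g(x_i-x_j),\qquad W_j=w_je^{x_j^2},\tag{3}$$

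where $x_j,w_j$ are the $N$ Gauss-Hermite nodes and weights. He treated $L=(2N+1)^{1/2}$ as a transverse size. For the Morse potential at $R=10.1$ he found numerically that the gap and the order parameter obey finite-size scaling with $\nu=2$ and $\nu_\perp=-\beta=1$. He also found that the temperature $T_m$ of minimal gap converges as $L^{-2}$. Similar extrapolations have since been used for other chains [7].

Exact results concern other models. Renewal theory describes the transition of random walks with contact or square-well attraction [8]. Finite-size scaling functions are known for solvable nearest-neighbor walks in a slit [9]. I know of no derivation of the scaling of (3), or of a law for $T_m$.

In the present note I supply both. The coupling $R>0$ is arbitrary, and I assume the following.

- $V$ is negative somewhere. The value $+\infty$ is allowed.
- $e^{-V(y)/T}$ is smooth in $(y,T)$. It and each of its derivatives are $O(\min(1,e^y))$, locally uniformly in $T$.
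- $|V|+y|V'|=O(y^{-p})$ as $y\to\infty$, with $2<p\le3$.

Faster decay is included by taking $p=3$. This covers the Morse potential $e^{-2y}-2e^{-y}$ and the Lennard-Jones potential. I write the eigenvalues, in decreasing order, as $\lambda_n=e^{-\epsilon_n/T}$, and put $\Delta\epsilon=\epsilon_1-\epsilon_0$ and $t=T/T_c-1$. There are four results.

**(I)** *There are $T_c\in(0,\infty)$ and $a>0$ such that the free energy $\epsilon_0$ of (2) is negative for $T<T_c$ and zero for $T\ge T_c$. As $t\to0^-$,*

$$\Delta\epsilon=-\epsilon_0\sim\tfrac14T_ca^2t^2,\qquad \langle y\rangle\sim\langle(\delta y)^2\rangle^{1/2}\sim\frac{\rho}{2a|t|}.\tag{4}$$

*The specific heat jumps by $\Delta C=a^2/2$.*

Next, let $E_0(\tau)<E_1(\tau)<\dots$ and $\varphi_n$ be the eigenvalues and eigenfunctions of

$$-\varphi''=E\varphi,\qquad \varphi'(0)=-\tau\varphi(0),\quad\varphi(1)=0,\tag{5}$$

where $\tau=-\infty$ means $\varphi(0)=0$. Thus $\sqrt{E_n}\cot\sqrt{E_n}=\tau$ and $\varphi_n\propto\sin[\sqrt{E_n}(1-s)]/\sqrt{E_n}$.

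**(II)** *Let $N\to\infty$, with $T$ bounded and $-atL\to\tau\in[-\infty,\infty)$. For every $n$ and $r$, the eigenvalues and normalized eigenvectors $A^n$ of (3) satisfy*

$$\frac{4L^2\epsilon_n}{T}\to E_n(\tau),\qquad \sum_j\Big(\frac{x_j}{L}\Big)^r(A_j^n)^2\to\frac{\int_0^1s^r\varphi_n^2\,ds}{\int_0^1\varphi_n^2\,ds}.\tag{6}$$

This determines all three scaling functions postulated in [6], as well as the spectrum above $T_c$. At $T_c$ the reduced fluctuation $\langle(\delta y)^2\rangle^{1/2}/\langle y\rangle$ tends to $(\pi^4/3-16)^{1/2}/(\pi^2-4)\approx0.691$.

**(III)** *Let $T_m$ minimize the gap of (3) on a fixed compact interval of positive temperatures with $T_c$ in its interior. Then $L^2\Delta\epsilon(T_m)\to\pi^2T_c/2$. If $y^pV(y)\to V_0$, where $V_0=0$ is allowed, then*

$$\frac{T_m}{T_c}-1=-\frac{9\pi^4}{64\,\Delta C}\,L^{-2}+\frac{9\pi^2\,b\,I_p}{8(p-1)a}\,L^{1-p}+o(L^{1-p}),\tag{7}$$

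*where*

$$b=\frac{4V_0}{T_c(2RT_c)^{p/2}},\qquad I_p=\int_0^1s^{1-p}(1-s)\sin\pi s\,\sin2\pi s\,ds>0 .$$

The integral is positive because the product of sines is positive for $s<1/2$ and odd about $1/2$, while its weight decreases. In particular, whenever $V=o(y^{-3})$,

$$L^2\,(1-T_m/T_c)\,\Delta C\to 9\pi^4/64 .\tag{8}$$

**(IV)** *Let $V$ be the Morse potential. Put $e_i=W_i^{1/2}$, and $\theta_i=e_i[1-\sum_jW_jg(x_i-x_j)]$ if $x_i>0$, with $\theta_i=0$ otherwise. For large $N$ there is exactly one temperature $\hat T_N$ at which the largest eigenvalue of $D+\theta\theta^{\mathsf T}/(\theta\cdot e)$ equals $1$, and*

$$|\hat T_N-T_c|\le Ce^{-c\sqrt N}.\tag{9}$$

The exponents in (I) are those predicted by the gradient expansion [2], and the form (5) is familiar from solvable models. The contribution of (I) and (II) is to establish them for the exact kernel and for the matrices actually used. To my knowledge, (III) and (IV) are new. The proofs adapt ideas from the threshold theory of Schrödinger operators [10] to the nonlocal kernel.

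**I begin by placing (2) and (3) on the same space.** Below, $C,c>0$ do not depend on $N$ and are locally uniform in $T$. A dot denotes $\partial_T$ at fixed $x$. I write $\hat x=1+\max(x,0)$ and $\alpha=(p-2)/2$.

Let $G$ be convolution with $g$, and let $S=G^{1/2}$ be convolution with $(2/\pi)^{1/2}e^{-2x^2}$. Put $\mu=\sum_jW_j\delta_{x_j}$. Since $BB^*$ and $B^*B$ have the same nonzero spectrum, (2) and (3) may be replaced by the operators $K_T=SmS$ and $K_L=S(m\mu)S$ on $L^2(\mathbb R)$. An eigenfunction $\psi$ corresponds to the unnormalized distribution $m(S\psi)^2dx$ or $m(S\psi)^2d\mu$, respectively. Both kernels have the form

$$K[M](x,x')=g(x-x')\,M\Big(\frac{x+x'}2\Big),\tag{10}$$

with $M_T=\gamma*m$, $M_L=\gamma*(m\mu)$ and $\gamma(x)=2\pi^{-1/2}e^{-4x^2}$. I also need the hard-wall operator $K_w=K[M_w]\le G\le1$, where $M_w=\gamma*1_{x>0}$.

**The first ingredient is control of the quadrature up to its edge.** The classical facts about Hermite polynomials used here can be found in [11]. The nodes lie in $(-L,L)$. A Gauss rule underestimates the integral of a function with positive $2N$-th derivative. Applied to $e^{2xs}$, this gives

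$$g*\mu(x)\le1,\tag{11}$$

strictly for $x\ne0$. Hence $\mu$ has bounded mass on unit intervals, and $\|S\mu S\|\le1$ by Schur's test.

Let $\Omega$ be the normalized $N$-th Hermite function, so that $\Omega''=(x^2-L^2)\Omega$ and $W_j=2/\Omega'(x_j)^2$. The classical remainder kernel (cf. [12]) is

$$Q(z)=e^{z^2}\Big[\sum_j\frac{w_j}{z-x_j}-\int\frac{e^{-s^2}ds}{z-s}\Big]=-\frac{e^{z^2}}{H_N(z)}\int\frac{H_N(s)e^{-s^2}ds}{z-s}.$$

It satisfies $\partial_{\bar z}Q=\pi(\mu-dx)$, with both measures carried by the real axis. Off that axis $Q\Omega$ is a Hermite function of the second kind and solves the same equation as $\Omega$. Therefore $Q'=-2/\Omega^2$, the constant being fixed by the poles. Moreover, $Q(x+iY)\to0$ as $|Y|\to\infty$.

Fix $|x|\le L-\delta$, and put $P^2=L^2-x^2\ge\delta L$ and $U(Y)=|\Omega(x+iY)|$. The zeros of $\Omega$ are real, so $U^2$ is a series in $Y^2$ with nonnegative coefficients. The coefficient of $Y^2$ is $P^2(\Omega^2+\Omega'^2/P^2)$. The bracket has derivative $2x\Omega'^2/P^4$, so it is smallest at $x=0$, where Stirling's formula bounds it below by $c/L$.

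Thus, for $Y>0$, $U$ increases and $U\ge cL^{-1/2}PY$. The differential equation gives $U''\ge P^2U$, whence $U\ge cL^{-1/2}\sinh PY$. Integrating $Q'$ vertically yields

$$|Q(x+iY)|\le C_\delta\,e^{-P|Y|}/|Y|.\tag{12}$$

For a smooth $\phi$ supported in $|x|\le L-\delta$, test $\partial_{\bar z}Q$ against the extension $\sum_{j\le8}\phi^{(j)}(x)(iY)^j/j!$. Its $\bar z$-derivative is $O(|\phi^{(9)}|Y^8)$, so

$$\Big|\int\phi\,d\mu-\int\phi\,dx\Big|\le C_\delta L^{-4}\|\phi^{(9)}\|_1 .\tag{13}$$

Any vague limit of $\mu(L+\cdot)$ is therefore Lebesgue measure on $(-\infty,0)$, plus possibly an atom at $0$. By (11), the mass of the atom is at most $\int_0^\infty g(x-z)dz/g(x)$. This tends to zero as $x\to-\infty$, so there is no atom. Applying (13) with a cutoff near $\pm L$, I obtain

$$|M_L-M_T|\le C(L^{-4}+e^{x-L}),\qquad M_L(L-x)\to M_w(x)\ \text{locally}.\tag{14}$$

Throughout, "locally" means uniformly on every half-line $(-\infty,\ell]$. The assumptions on $V$ also give $|M_T-1|+|\dot M_T|+|\dot M_L|\le C\hat x^{-p}$. The profiles $M_T,M_L$ and their $T$-derivatives decay exponentially at $-\infty$, and $M_L$ does so beyond $L$.

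**The second ingredient is an exact substitute for the gradient expansion.** Let $\lambda=e^{-k^2/4}$, with $k^2$ real and small. In terms of the Fourier variable $\omega$, put $\zeta=(\omega^2-k^2)/4$. Let $B_k$ be the multiplier $(1-e^{-\zeta})/\zeta=\int_0^1e^{-s\zeta}ds$, which is a positive mixture of Gaussians. For polynomially bounded $\psi$, set $v=B_k\psi$ and $f=\psi-\lambda^{-1}G\psi$. Comparing multipliers gives

$$v''+k^2v=-4f,\qquad \psi-v=f+r_k*f,\tag{15}$$

where $r_k$ has the transform $(e^\zeta-1)^{-1}-\zeta^{-1}$. This transform and its $k^2$-derivative are analytic in $|\mathrm{Im}\,\omega|\le2$ and $O(\omega^{-2})$ at infinity. Hence $|r_k|\le Ce^{-2|x|}$ and $|r_k-r_0|\le C|k^2|e^{-2|x|}$. If $K[M]\psi=\lambda\psi$, then $f=\lambda^{-1}K[M-1]\psi$.

I shall also use a flux identity. If $Kh=h$, the symmetry of $K$ gives

$$\int_{-\infty}^xh\,(K-1)\psi=J(x)\equiv\iint_{x_1<x<x_2}K(x_1,x_2)\,[h(x_1)\psi(x_2)-\psi(x_1)h(x_2)].\tag{16}$$

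In evaluating $J$, note that $\iint_{x_1<x<x_2}g(x_2-x_1)(x_2-x_1)=1/4$.

**The third ingredient is a description of the solutions at threshold.** Let $K$ be $K_w$, or $K_T$ with $\|K_T\|\le1$. A *threshold solution* is a function with $K\psi=\psi$ and $\psi=O(\hat x)$. It decays exponentially at $-\infty$. By the Arzelà-Ascoli theorem, any sequence with $|\psi_j|\le C\hat x$ and $(1-K)\psi_j\to0$ locally has a subsequence converging locally to a threshold solution. I pass to such subsequences without comment.

By (15), a threshold solution has a slope $v'(\infty)$. If the slope is zero, (15) improves a bound $O(x^\nu)$, $\nu\le1$, to $O(1+x^{\nu-\alpha})$. Iteration shows that $\psi$ is bounded, and then

$$\psi-\psi(\infty)=O(x^{2-p}),\qquad v'=O(x^{1-p}),\qquad \psi-v=O(x^{-p}).$$

Let $\psi\ne0$ be a bounded threshold solution, and let $\chi$ fall linearly from $1$ to $0$ on $[\ell,2\ell]$. Then

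$$(\chi\psi,(1-K)\chi\psi)=\tfrac12\iint K(x,x')\psi(x)\psi(x')[\chi(x)-\chi(x')]^2=O(1/\ell).\tag{17}$$

Replacing $\psi$ by $|\psi|$ lowers this nonnegative form by $4(\chi\psi_+,K\chi\psi_-)$. The kernel is strictly positive, so $\psi$ has one sign, say $\psi>0$.

Furthermore, $\psi(\infty)>0$. To see this, take $\phi=(1+x^{-\alpha}-\delta x)_+1_{x\ge1}$, with $0<\delta<1$. Where $\phi>0$ and $x\ge x_0$, we have $K\phi-\phi\ge cx^{-2-\alpha}-Cx^{-p}>0$, with $x_0$ independent of $\delta$. The maximum of $\phi/\psi$ therefore lies in $[1,x_0]$ and is bounded independently of $\delta$. Letting $\delta\to0$ proves the claim. I denote by $h$ the bounded solution normalized by $h(\infty)=1$.

If $h$ exists, (16) with $x\to\infty$ shows that every threshold solution has slope zero, and hence one sign. If $h$ does not exist, the slope determines the solution. In either case *the threshold solutions form a space of dimension at most one*.

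For $K_w$, no $h$ exists. Indeed, $f$ would be negative, making the bounded function $v$ strictly convex on $\mathbb R$.

For $K_T$, whenever $h$ exists,

$$a\equiv-4T\,(h,\dot K_Th)=4\int(Sh)^2\,m\ln m+\int h'^2>0.\tag{18}$$

To prove this, note that $T\dot m=-m\ln m+xm'/2$. The commutator $[S,x\partial_x]=S\partial_x^2/4$, applied to $h=SmSh$, gives

$$(1-K)(xh')=S(xm'Sh)-\tfrac14(1+K)h''.$$

From $h=Gh+S[(m-1)Sh]$ we have $h'=O(x^{1-p})$ and $h''=O(x^{-p})$. Pairing with $h$ and using (16) yields $\int xm'(Sh)^2=-\frac12\int h'^2$, which proves the equality in (18). For the sign, use $m\ln m\ge m-1$ and

$$\int(m-1)(Sh)^2=\lim_{\ell\to\infty}(\chi h,(K-G)\chi h)\ge0,$$

which follows from (17) and $G\le1$.

**I can now prove (I).** The difference $K_T-K_w$ is Hilbert-Schmidt. Thus the essential spectrum of $K_T$ ends at $1$, and $\epsilon_0=-T\ln\|K_T\|\le0$. The set $\mathcal B=\{T:\|K_T\|>1\}$ is open. It contains all small $T$, as one sees by testing (2) on an interval where $V<-c$.

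The set $\mathcal B$ is also bounded. Use $1-G\ge G\omega^2/4$ and, for $T\ge1$, $T(1-e^{-V/T})\ge1-e^{-V}$. With $u=S\psi$ these give

$$\rho T\,(\psi,(1-K_T)\psi)\ge\int\big[\tfrac12RT^2u_y^2+(1-e^{-V})u^2\big]dy.$$

Here $1-e^{-V}\ge1/2$ below some $y_0$, and $1-e^{-V}\ge-C(1+y-y_0)^{-p}$ above it. For $y>y_0$ and any $\delta>0$,

$$u(y)^2\le2\delta\int_{-\infty}^{y_0}u^2+2(\delta^{-1}+y-y_0)\int u_y^2 .$$

Since $p>2$, the form is nonnegative for large $T$.

Let $T\in\mathcal B$ approach a boundary point $T_*>0$. Let $\psi$ be any bound state, with $\sup|\psi|=1$ and $\lambda=e^{\kappa^2/4}$, so that $\kappa\to0$. The Dirichlet Green function of $-\partial_x^2+\kappa^2$ on $(\ell,\infty)$ is at most $x'-\ell$. Hence (15) gives

$$|\psi(x)-\psi(\ell)e^{-\kappa(x-\ell)}|\le C\ell^{2-p},\qquad x\ge\ell .$$

The local limit of $\psi$ is therefore nonzero. So $h$ exists at $T_*$, and after renormalization $\psi\to h$ locally and $\psi(s/\kappa)\to e^{-s}$.

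This convergence is dominated. For $x\ge2/\kappa$ we have $M_T=1+O(\kappa^p)$, so $K_T1<\lambda$ and $K_Te^{-\kappa x/2}<\lambda e^{-\kappa x/2}$. Thus $|\psi|-Ce^{-\kappa x/2}$ has no positive maximum when $C$ is large.

The identity $(\lambda-1)(h,\psi)=(h,(K_T-K_{T_*})\psi)$ and (18) now give

$$\kappa\sim a\,(1-T/T_*).$$

Every positive boundary point is thus approached only from below, so $\mathcal B=(0,T_c)$. Near $T_c$ there is just one bound state, since two with these asymptotics could not be orthogonal. The limiting density $2e^{-2s}$ gives (4). First-order perturbation theory gives $\dot\epsilon_0\sim a\kappa/2\sim a^2|t|/2$, so $\Delta C=a^2/2$. This proves (I).

Two consequences are needed later. First, no bounded threshold solution exists at any $T_*>T_c$. Otherwise, by (17) and (18), the trial function $\chi h$ would put temperatures just below $T_*$ in $\mathcal B$. Second, the top eigenvalue is simple throughout $\mathcal B$, because the kernel is positive. The gap of $K_T$ is therefore at least $ct^2$ on compact subsets of $(0,T_c]$. From now on $h$, $K_c$ and $M_c$ refer to $T_c$.

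**I turn to the proof of (II).** Write the eigenvalues of $K_L$ as $e^{-k_n^2/4}$. Trial functions $\phi(x/L)$, with $\phi\in C_c^\infty(0,1)$, give

$$\limsup L^2k_n^2\le(n+1)^2\pi^2.\tag{19}$$

For a bound in the other direction I use IMS localization [13]. Take $\chi_1^2+\chi_2^2=1$, with slopes $O(1/L)$, $\chi_1=1$ below $L/4$ and $\chi_1=0$ above $L/2$. Both $K_L$ and $K_T$ equal $\sum_i\chi_iK\chi_i+O(L^{-2})$. By (14), their first terms agree to $O(L^{-4})$. By (11), their second terms are at most $\chi_2^2+O(L^{-p})$. The min-max principle and (19) then give

$$|\lambda_n(K_L)-\lambda_n(K_T)|\le C_nL^{-2},\tag{20}$$

where $\lambda_n(K_T)=1$ once the bound states are exhausted.

Under the hypotheses of (II), $L^2k_n^2$ is consequently bounded. Let $L^2k_n^2\to E$ and $T\to T_*\ge T_c$, and normalize the eigenfunction by $\sup|\psi|=1$. Let $F$ solve $F''+k^2F=0$ with the same Cauchy data as $v$ at $L/2$. By (14) and (15),

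$$|\psi-F|\le C(\hat x^{2-p}+e^{x-L}),\qquad0\le x\le L .$$

Hence $F(Ls)$ converges to a solution of $-\varphi''=E\varphi$.

The local limit of $\psi(L-x)$ is a bounded threshold solution of $K_w$, with value $\varphi(1)$ at infinity. It must vanish, so $\varphi(1)=0$. Likewise, $\psi$ converges locally to $\varphi(0)h$ if $T_*=T_c$. If $T_*>T_c$, it converges locally to zero and $\varphi(0)=0$. In both cases $\varphi\not\equiv0$, since $\sup|\psi|=1$.

For $T_*=T_c$, the boundary condition at $0$ comes from (16), which reads

$$J(x)=\int_{-\infty}^xh\,\big[(\lambda-1)\psi-(K_L-K_c)\psi\big].\tag{21}$$

Set $x=L/2$ and multiply by $4L$. The increments of $h$ there are $O(L^{1-p})=o(1/L)$, so by (18)

$$\varphi'(\tfrac12)=-E\int_0^{1/2}\varphi+atL\,[\varphi(0)+o(1)]+o(1).$$

Thus $\varphi'(0)=-\tau\varphi(0)$ if $\tau$ is finite, and $\varphi(0)=0$ if $\tau=-\infty$.

Finally, $\psi$ decays exponentially outside $[0,L]$, so $\psi(Ls)\to\varphi(s)1_{(0,1)}$ in $L^2$. The first $n+1$ eigenfunctions therefore have orthogonal limits. By (19), these belong to distinct eigenvalues of (5) not exceeding $(n+1)^2\pi^2$. There are exactly $n+1$ such eigenvalues, which proves the first limit in (6). The second follows from $(A_j^n)^2\propto W_jm(x_j)(S\psi)(x_j)^2$, together with (11) and (13). This proves (II).

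**The proof of (III) starts from the shape of the limiting gap.** With $\varphi_n(0)=1$, Eq. (5) gives

$$\frac{dE_n}{d\tau}=-\Big(\int_0^1\varphi_n^2\Big)^{-1},\qquad 2\int_0^1\varphi_n^2=1+\frac{\tau(\tau-1)}{E_n}.$$

Here $E_1>0$, and $E_0$ has the sign of $1-\tau$. It follows that $E_1-E_0$ decreases from $3\pi^2$ to $2\pi^2$ on $[-\infty,0]$ and increases for $\tau>0$.

By (20) and the lower bound $ct^2$ on the gap of $K_T$, the quantity $-atL$ is bounded above at $T_m$. By (II) it must then tend to zero, and $L^2\Delta\epsilon(T_m)\to\pi^2T_c/2$. The usual shift of order $L^{-1/\nu_\perp}$ thus has zero amplitude, and $T_m$ is decided by corrections to scaling.

To find these corrections, take $T=T_m$ and now write $\tau=-atL\to0$. Let $n\in\{0,1\}$ and $q=(n+\frac12)\pi$. Normalize by $\psi(0)=h(0)$, so that $kL\to q$ and $\psi(Ls)\to\cos qs$. Put $u=\psi-h$. I claim that

$$\begin{aligned}|u(x)|&\le C\hat x/L,& Lu&\to0\ \text{locally},\\ |\psi(L-x)|&\le C\hat x/L,& L\psi(L-x)&\to(-1)^nq\,h_w(x)\ \text{locally},\end{aligned}\tag{22}$$

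where $h_w$ is the threshold solution of $K_w$ with slope $1$.

For the first line, let $\sigma=\max(1/L,\sup|u|/\hat x)$. For $x\le3L/4$,

$$(1-K_c)u=O(L^{-2}+|t|\hat x^{-p}),\qquad(1-G)u=O(L^{-2}+\sigma\hat x^{1-p}).$$

Apply (15) to $u$, with $k=0$. The bounded function $B_0u$ has derivative $O(1/L)$ somewhere in $[L/4,L/2]$, and $B_0u(0)=O(\sigma)$. Two integrations give

$$|u|/\hat x\le C/L+C\sigma\hat x^{-\alpha},$$

a bound that is trivial for $x>L/2$. Since $Lt\to0$, the local limit of $u/\sigma$ is a threshold solution. It vanishes at $0$, so it is zero. Together these facts give $\sigma=O(1/L)$ and $Lu\to0$.

For the second line, define $\sigma$ in the same way from $\psi(L-x)$. The last displayed bound holds again, by the same argument. In addition, (15) gives $v'(L-x)=F'(L-x)+O(L^{1-p}+\sigma e^{-x/2})$ for $0\le x\le L/2$. If $\sigma L\to\infty$, the local limit of $\psi(L-x)/\sigma$ has slope zero and hence vanishes, which contradicts that bound. So $\sigma=O(1/L)$, and the limit of $L\psi(L-x)$ has slope $q\sin q=(-1)^nq$. This proves (22).

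By (22) and dominated convergence,

$$\dot\lambda_n=\frac{(\psi,\dot K_L\psi)}{\|\psi\|^2}=\frac{(h,\dot K_Lh)+o(1/L)}{\|\psi\|^2},\qquad(h,\dot K_Lh)\to-\frac a{4T_c}.\tag{23}$$

It remains to find how $\|\psi\|^2$ depends on $n$.

Let $v_0,f_0$ be the functions associated with $h$ in (15), and put

$$d=v-v_0,\qquad\Phi=v/v_0,\qquad\varpi(x)=\big(\hat x^{1-p}+e^{(x-L)/2}\big)/L .$$

Note that $\varpi\ge cL^{-3}$. Equations (14) and (22) give $f-f_0=O(\varpi)$. By (15),

$$u=d+O(\varpi),\qquad d''=-k^2v+O(\varpi).$$

On $[0,L]$ it follows that $d=O(\hat x/L)$ and $d'=O(1/L)$.

In the double integral $J(x)$ one may replace $\psi$ by $u$. For $0\le x\le L$, insert $M_c=1+O(\hat x^{-p})$ and the expansions

$$h(x+z)=v_0+zv_0'+O(\hat x^{-p}e^{|z|}),\qquad u(x+z)=d+zd'-\tfrac12k^2vz^2+O(\varpi e^{|z|}).$$

The term proportional to $z_2^2-z_1^2$ integrates to zero by symmetry. What remains is

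$$4J=v_0d'-dv_0'+O(\varpi)=v_0^2\Phi'+O(\varpi).$$

On the other hand, (21) gives $4J=-k^2\Pi+O(\varpi)$, where

$$\Pi(x)=\int_{-\infty}^xh\psi+\frac4{k^2}\,(h,(K_T-K_c)\psi).$$

The last term equals $L\tau q^{-2}(1+o(1))$. Since $v_0-h=O(\hat x^{-p})$, we have $\psi=h\Phi+O(\varpi)$ and

$$\Pi'=h^2\Phi+O(\varpi),\qquad\Phi'=-k^2h^{-2}\Pi+O(\varpi).\tag{24}$$

I integrate this system on $[\ell,L-\ell]$. Put $\eta=L^{2-p}\ge1/L$ and $\delta=\eta+|\tau|$. Until Eq. (25), $o(\cdot)$ refers to $L\to\infty$ followed by $\ell\to\infty$. In this sense $\int_\ell^{L-\ell}\varpi=o(\delta)$, and $\Phi(\ell)=1+o(1/L)$ by (22).

With $x=Ls$, we have $\Phi\to\cos qs$ and $k\Pi\to\sin qs$. Also $|\Phi^2-1|\le Cs$ and $|k\Pi|\le C(s+|\tau|)$. From $v_0''=(b+o(1))x^{-p}$ it follows that, as $x\to\infty$,

$$h^2-h^{-2}=(b_1+o(1))\,x^{2-p},\qquad b_1=\frac{4b}{(p-1)(p-2)} .$$

The quantity $\mathcal E=\Phi^2+k^2\Pi^2$ satisfies $\mathcal E(\ell)=1+o(\delta)$ and $\mathcal E'=2k^2\Phi\Pi(h^2-h^{-2})+O(\varpi)$. The $O(\tau)$ part of $k\Pi$ contributes $o(\tau)$ to the integral of $\mathcal E'$, and dominated convergence applies to the rest. Uniformly in $s$,

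$$\mathcal E(Ls)=1+b_1\eta\,q\int_0^ss'^{\,2-p}\sin2qs'\,ds'+o(\delta).$$

Equation (24) also implies

$$2h^2\Phi^2=(\Phi\Pi)'+h^2+h^{-2}(\mathcal E-1)+(h^2-h^{-2})(\Phi^2-1)+O(L\varpi).$$

Up to $o(L\delta)$, the third and fourth terms integrate to

$$L\eta\,b_1\int_0^1s^{2-p}\,\frac{d}{ds}\big[(1-s)\sin^2qs\big]\,ds .$$

By (22), $\Phi\Pi$ tends at $L-\ell$ to $B_0h_w(\ell)$, which does not depend on $n$. At $\ell$ it equals $\int_{-\infty}^\ell h^2+L\tau/q^2+o(L\delta)$. The integral of $\psi^2$ outside $[\ell,L-\ell]$ tends to $\int_{-\infty}^\ell h^2$. After an integration by parts,

$$\frac2L\|\psi\|^2=C_{L,\ell}-\frac\tau{q^2}+\frac{4b\,\eta}{p-1}\int_0^1s^{1-p}(1-s)\sin^2qs\,ds+o(\delta),\tag{25}$$

where $C_{L,\ell}\to1$ is the same for $n=0$ and $n=1$.

By (II), $\lambda_0$ and $\lambda_1$ are simple at $T_m$, so the derivative of $\Delta\epsilon=T\ln(\lambda_0/\lambda_1)$ vanishes there. Insert (23) and (25), and use $\sin^2\frac{3\pi s}2-\sin^2\frac{\pi s}2=\sin\pi s\sin2\pi s$. The constant $C_{L,\ell}$ cancels in the difference of the norms, leaving

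$$0=\frac{\pi^2}{2L^2}-\frac a{2L}\Big[\frac{32}{9\pi^2}\,\tau+\frac{4b\,I_p}{p-1}\,\eta+o(\eta+|\tau|)\Big].$$

Solving for $t=-\tau/(aL)$ and using $a^2=2\Delta C$ gives (7). This proves (III).

**I conclude with the proof of (IV).** For the Morse potential, with $X=e^{-y}$,

$$T^2\dot m/m=-X\,[2-X+(X-1)\ln X]<0 .$$

The sign is clear for $X\le1$. For $X>1$ it follows from $\ln X\ge1-1/X$. Thus every entry of $D$ decreases strictly with $T$. The vector $\theta$ is independent of $T$, and it is nonnegative and nonzero by (11). The Perron eigenvalue of the corrected matrix is therefore strictly decreasing, and $\hat T_N$ is unique if it exists. Where $\|D\|<1$, that eigenvalue equals $1$ exactly when

$$Z(T)\equiv\theta\cdot(1-D)^{-1}\theta-\theta\cdot e=0 .$$

Analyticity improves (13). Suppose that $\phi$ is analytic in a fixed strip about the real axis and is $O(e^{-|x-x_0|})$ there, with $|x_0|\le L/2$. Test $\partial_{\bar z}Q$ against $\phi(z)[\chi(x)+iY\chi'(x)]\chi_1(Y)$, where $\chi$ cuts off at $|x|=3L/4$ and $\chi_1$ cuts off inside the strip. On the support of this function $P\ge cL$, so (12) bounds the quadrature error by $Ce^{-cL}$.

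At $T_c$, $m$ is analytic and bounded for $|\mathrm{Im}\,y|\le\pi/8$, and $Sh$ is bounded in every strip. Both $m-1$ and, by (15), $Sh-1$ decay exponentially at $+\infty$. Define $z_j=[W_jm(x_j)]^{1/2}Sh(x_j)$. Then

$$(1-D)z=\theta+O(e^{-cL}).$$

For $|x_i|\le L/2$, this follows from $Sh=G(mSh)$ and the quadrature estimate, which also makes $\theta_i$ exponentially small. For $x_i>L/2$, one may replace $m$ and $Sh$ by $1$, and the relation becomes the definition of $\theta_i$. For $x_i<-L/2$, all terms are exponentially small.

By (II), $\|(1-D)^{-1}\|\le CL^2$ at $T_c$. Hence $(1-D)^{-1}\theta=z+O(e^{-cL})$, and

$$Z(T_c)=\theta\cdot(z-e)+O(e^{-cL})=O(e^{-cL}),$$

$$\dot Z(T_c)=z\cdot\dot Dz+O(e^{-cL})\to\int\dot m\,(Sh)^2=-\frac a{4T_c}.$$

The norms of $\dot D$ and $\ddot D$ are bounded, so $\ddot Z$ is polynomially bounded in $L$ for $|t|\le L^{-3}$. Therefore $Z$ has a zero within $O(e^{-cL})$ of $T_c$. This proves (IV).

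In summary, every chain in this class has a single continuous unbinding transition, and the finite-size scaling of its Gauss-Hermite matrices is given exactly by the boundary value problem (5). The quadratic convergence of $T_m$ observed in [6] occurs because the limiting gap function has its minimum precisely at the critical point. The amplitude of that convergence obeys the universal relation (8) when the potential decays faster than $y^{-3}$. A tail $V_0y^{-p}$ with $2<p<3$ leaves the exponents (4) and the scaling functions (6) unchanged, but slows the convergence to $L^{1-p}$ and displaces $T_m$ in the direction of the sign of $V_0$. For the Peyrard-Bishop model, the corrected matrix yields $T_c$ with an error exponentially small in $L$, without extrapolation.

---

[1] L. D. Landau and E. M. Lifshitz, *Statistical Physics*, Part 1 (Pergamon, 1980).

[2] T. Dauxois, N. Theodorakopoulos and M. Peyrard, J. Stat. Phys. **107**, 869 (2002).

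[3] D. M. Kroll and R. Lipowsky, Phys. Rev. B **28**, 5273 (1983).

[4] M. Peyrard and A. R. Bishop, Phys. Rev. Lett. **62**, 2755 (1989).

[5] J. A. Cuesta and A. Sánchez, arXiv:cond-mat/0306354.

[6] N. Theodorakopoulos, Phys. Rev. E **68**, 026109 (2003); arXiv:cond-mat/0306315.

[7] *Thermal denaturation of an helicoidal DNA model*, arXiv:cond-mat/0309454; *Equilibrium roughening transition in a 1D modified sine-Gordon model*, arXiv:cond-mat/0406254.

[8] F. Caravenna, G. Giacomin and L. Zambotti, arXiv:math/0511376; J. Sohier, arXiv:1406.3604; J.-D. Deuschel and T. Orenshtein, Stoch. Proc. Appl. **130**, 2778 (2020).

[9] V. Privman and N. M. Švrakić, Phys. Rev. B **37**, 3713 (1988); R. Brak, A. L. Owczarek, A. Rechnitzer and S. G. Whittington, arXiv:cond-mat/0506127; A. L. Owczarek, T. Prellberg and A. Rechnitzer, arXiv:0709.3208.

[10] M. Klaus and B. Simon, Ann. Phys. (N.Y.) **130**, 251 (1980).

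[11] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[12] H. Wang and L. Zhang, arXiv:2312.07940, and the work of Barrett and of Donaldson and Elliott cited there. Wang and Zhang prove root-exponential convergence of the Gauss-Hermite rule for analytic integrands.

[13] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
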